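\documentclass[aps,pra,reprint,onecolumn,notitlepage,amsfonts,amssymb,amsmath]{revtex4-1}

\newcommand{\secref}[1]{Section~\ref{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sff}{\mathsf{f}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newenvironment{result}[1]{\par\medskip\noindent\textbf{Result #1.}\ \itshape}{\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Flat minimal quantizations of St\"ackel systems and strong commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the minimal quantization of a St\"ackel system gives strongly
commuting self-adjoint operators. First, we show that every St\"ackel system on
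a product of intervals has a minimal quantization in the Euclidean space
$\R^n$ whose operators are essentially self-adjoint, commute strongly and have
an orthonormal basis of separated eigenfunctions. Then we turn to Benenti
systems with polynomial $f$ and $\sigma$, taken on the whole flat space, where
separation coordinates may be complex. For $\deg(f\sigma)\geq 2n+5$ their
separable flat quantizations have no strongly commuting self-adjoint
extensions, even in a larger Hilbert space. Finally, we prove that for
$\deg(f\sigma)\leq 2n+1$ such extensions exist in the flat quantization whose
volume form is the Lebesgue measure of Vi\`ete coordinates.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:1}
When a classical Hamiltonian system is quantized, one would like to know which
of its properties survive. For separability this question goes back to
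Robertson and Eisenhart \cite{Robertson,Eisenhart,BCR}, who quantized a
St\"ackel system in the metric defined by its kinetic energy. B{\l}aszak,
Doma\'nski and Silindir \cite{BDS} used instead an $n$-parameter family of flat
metrics. Among systems with a monomial St\"ackel matrix, they found that these
flat minimal quantizations preserve separability exactly for the Benenti class.
For the other classes they recovered separability by giving up Hermiticity.

B{\l}aszak, Marciniak and Domański \cite{BMD} later found separable minimal
quantizations of all monomial classes, without requiring flatness. They
conjectured that every St\"ackel system has a separable quantization, and left
spectral theory for a separate study. Kress and Matveev \cite{KM} proved the
conjecture. In these papers, self-adjointness means symmetry on test functions
and commutativity is an identity between differential expressions. Joint
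measurements and eigenfunction expansions need more. They need self-adjoint
operators which commute \emph{strongly}, i.e.\ have commuting spectral
projections. It has been known since Nelson \cite{Nelson} that the two notions
of commutativity differ.

In this paper we study the quantization problem in the strong sense. On a
product of intervals we solve it for an arbitrary St\"ackel matrix and arbitrary
separable potentials, using a complete Euclidean metric (Results A and B). On
the larger configuration space used in \cite{BDS}, which contains complex values
of the separation coordinates, the problem may have no solution even in the
Benenti class. There the answer depends on the degree of the potential, and we
determine it except in three borderline cases (Results C and D).

Several of our tools are borrowed. The completeness argument belongs to
multiparameter spectral theory \cite{Faierman,Browne,Volkmer}. The obstruction
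is a semiclassical version of Nelson's example. The existence proof uses the
Hecke operator method of Etingof, Frenkel and Kazhdan \cite{EFK1,EFK2}, who
constructed commuting extensions of Gaudin Hamiltonians with regular
singularities, and Sklyanin's separation of variables \cite{Sklyanin}. A
polynomial potential gives an irregular singularity. Over the complex field such
singularities were treated by Klyuev and Wang \cite{KW}, while our systems are
real.

\secref{sec:2} recalls St\"ackel systems and their separable minimal
quantizations. In \secref{sec:3} we show that all these quantizations are flat,
and in \secref{sec:4} we select one which is essentially self-adjoint.
\secref{sec:5} sets up the extension problem for the Benenti class.
\secref{sec:6} treats potentials of high degree and \secref{sec:7} those of low
degree. Examples are collected in \secref{sec:8}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
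\section{Minimal quantizations of St\"ackel systems}
\label{sec:2}
Let $\mathcal{Q}=I_1\times\dotsb\times I_n$, $n\geq2$, be a product of open
intervals, bounded or not. A St\"ackel system on $T^*\mathcal{Q}$ is given by
separation relations
\begin{equation}
\sum_{r=1}^n S_{ir}(\lambda_i)H_r=\frac12 f_i(\lambda_i)\mu_i^2
+\sigma_i(\lambda_i),\quad i=1,\dotsc,n,
\label{eq:sep}
\end{equation}
where all functions are real and smooth, and $f_i$ and $D=\det S$ have no zeros.
Thus $H_r=\frac12A_r^{ij}\mu_i\mu_j+V_r$, with $A_r$ diagonal and
$A_r^{ii}=(S^{-1})_{ri}f_i$. We write $S_i$ for the $i$-th row of $S$.

The minimal quantization in a metric $g$ with volume form
$\omega_g=\rho\,\dd\lambda$ consists of the operators
\begin{equation}
\hat H_r=-\frac12\hbar^2\nabla_iA_r^{ij}\nabla_j+V_r
=-\frac12\hbar^2\rho^{-1}\partial_i\,\rho A_r^{ij}\partial_j+V_r,
\label{eq:min}
\end{equation}
with summation over $i,j$. They are symmetric on
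$C_c^\infty(\mathcal{Q})\subset L^2(\mathcal{Q},\omega_g)$. Put
$\rho=\abs{D}\Theta$. The cofactor $D(S^{-1})_{ri}$ does not depend on
$\lambda_i$, so
\begin{equation}
\hat H_r=\sum_i(S^{-1})_{ri}L_i,\quad
L_i=-\frac12\hbar^2\Theta^{-1}\partial_i\,\Theta f_i\partial_i+\sigma_i.
\label{eq:L}
\end{equation}
As in \cite{BDS,BMD}, the quantization is called separable if the coefficients
of each $L_i$ depend on $\lambda_i$ only. This means that
$\partial_i\partial_j\ln\Theta=0$ for $i\neq j$, i.e.
\begin{equation}
\omega_g=\abs{D}\,\theta_1(\lambda_1)\dotsm\theta_n(\lambda_n)\,\dd\lambda
\label{eq:vol}
\end{equation}
with positive smooth $\theta_i$. A product $\Psi=\prod_i\psi_i(\lambda_i)$ of
solutions of $L_i\psi_i=(S_i\cdot E)\psi_i$ then satisfies
$\hat H_r\Psi=E_r\Psi$ for all $r$. The forms \eqref{eq:vol} are those of Kress
and Matveev, who proved that the corresponding $\hat H_r$ commute as
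differential operators \cite{KM}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal flat quantization for arbitrary St\"ackel matrix}
\label{sec:3}
The separation coordinates are orthogonal for all flat metrics used in
\cite{BDS}. Formula \eqref{eq:min} does not require this. Fix
$\lambda^0\in\mathcal{Q}$ and, by analogy with the Abel--Jacobi map, define
\begin{equation}
x^r(\lambda)=\sum_{i=1}^n\int_{\lambda_i^0}^{\lambda_i}S_{ir}(s)\theta_i(s)\,\dd s,
\quad r=1,\dotsc,n.
\label{eq:abel}
\end{equation}
The Jacobian of this map is $D\prod_i\theta_i\neq0$. For two points of
$\mathcal{Q}$ we have
\begin{equation}
x(\lambda)-x(\lambda')=\sum_i s_iv_i,\quad
s_i=\int_{\lambda_i'}^{\lambda_i}\theta_i(s)\,\dd s,
\label{eq:mean}
\end{equation}
where $v_i$ is the mean of $S_i$ between $\lambda_i'$ and $\lambda_i$ with the
weight $\theta_i$. If $\lambda_i'=\lambda_i$, we take $v_i=S_i(\lambda_i)$. By
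multilinearity $\det(v_1,\dotsc,v_n)$ is a mean of $D$, so it is not zero. Hence
the map is injective, and we arrive at the following conclusion.

\begin{result}{A}
For any St\"ackel system and any positive smooth $\theta_i$, the functions
\eqref{eq:abel} are global coordinates on $\mathcal{Q}$, and the metric
$\sum_r(\dd x^r)^2$ has the volume form \eqref{eq:vol}. Thus every St\"ackel
system has separable flat minimal quantizations, and every separable minimal
quantization coincides with one of them.
\end{result}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Self-adjoint flat quantization}
\label{sec:4}
We now use the freedom in $\theta_i$. A rapidly growing $\theta_i$ makes the
flat metric complete and also confines the eigenfunctions.

Dividing \eqref{eq:sep} by $f_i$, we may assume that $f_i=1$. Exhaust $I_i$ by
compact intervals $I_i^m$, $m\geq1$, each in the interior of the next, with
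$\lambda_i^0$ interior to $I_i^1$. Put $B_m=\prod_iI_i^m$,
$J_i^m=I_i^{m+1}\setminus I_i^m$ and $w_i=1+\abs{S_i}^2$. For any numbers $N_m$
there are smooth functions $\phi_i$ which, outside $I_i^1$, are nonnegative,
convex and increasing towards the ends of $I_i$, and satisfy
\begin{equation*}
\abs{\phi_i'}\geq N_m\quad\text{on }J_i^m.
\end{equation*}
They can be prescribed on any compact subset of the interior of $I_i^1$. We take
$\theta_i=e^{2\phi_i}$. Below we impose finitely many lower bounds on each
$N_m$, none of which depends on $\hbar$.

\emph{Completeness of the metric.} Let $\lambda\in B_{m+1}$ and
$\lambda'=\lambda^0$ in \eqref{eq:mean}. The vectors $v_j$ are bounded, and
their determinant is bounded away from zero, by constants depending only on $S$
and $m$. So $\abs{x(\lambda)}\geq\epsilon_m\max_j\abs{s_j}$, with $\epsilon_m>0$
independent of the $\theta_j$. Take $N_m$ so large that the integral of
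$\theta_i$ over each component of $J_i^m$ exceeds $m/\epsilon_m$. Then
$\abs{x}>m$ on $\partial B_{m+1}$. The image of the interior of $B_{m+1}$ is
open, contains $0$, and has its boundary in $x(\partial B_{m+1})$. It therefore
contains the ball of radius $m$. Hence $x(\mathcal{Q})=\R^n$.

\emph{Admissible solutions.} The substitution $\psi_i=e^{-\phi_i}\chi_i$ turns
the Hilbert space into $L^2(\mathcal{Q},\abs{D}\dd\lambda)$ and the separated
equations into
\begin{equation}
-\frac12\hbar^2\chi_i''+W_i\chi_i=(S_i\cdot E)\chi_i,\quad
W_i=\sigma_i+\frac12\hbar^2(\phi_i''+\phi_i'^2).
\label{eq:ode}
\end{equation}
Require that $N_m^2\geq m(w_i+\abs{\sigma_i})$ on $J_i^m$, and that the integral
of $N_m^2$ over each component of $J_i^m$ is at least $1$. Then $\phi_i'^2$ is
not integrable at either end of $I_i$. Moreover, for fixed $\hbar$ and $R$,
\begin{equation}
W_i-S_i\cdot E\geq\frac14\hbar^2\phi_i'^2\quad\text{for }\abs{E}\leq R
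\label{eq:barrier}
\end{equation}
outside a compact subset of $I_i$.

Call a nonzero real solution of \eqref{eq:ode} admissible if
$\int\phi_i'^2\chi_i^2<\infty$. An admissible product is a product of admissible
solutions with a common $E\in\R^n$. It is square integrable, because
$\abs{D}\leq\prod_iw_i$ by Hadamard's inequality. By \eqref{eq:barrier}, the
solution with $\chi_i=1$, $\chi_i'=0$ at a point close to an end stays at least
$1$ up to that end, so it is not admissible. Hence for each $E$ there is at most
one admissible product, up to a factor.

\emph{Completeness of admissible products.} We use the theorem of Faierman and
Browne \cite{Faierman,Browne}. It states that on a compact box on which
$D\neq0$, the normalized products of real solutions of \eqref{eq:ode}, with
Dirichlet conditions and a common $E\in\R^n$, form an orthonormal basis of
$L^2(\abs{D}\dd\lambda)$. Abstract versions for operators with compact resolvent
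are given in \cite{Volkmer}. Here we pass to the limit directly.

Let $\Psi^m_l$ be the basis for $B_m$, extended by zero, with eigenvalues
$E^m_l$. For $\varphi\in C_c^\infty(\mathcal{Q})$ and large $m$, integration by
parts and Parseval's identity give
\begin{equation}
\sum_{\abs{E_l^m}>R}\abs{\langle\varphi,\Psi_l^m\rangle}^2
\leq R^{-2}\sum_r\norm{\hat H_r\varphi}^2.
\label{eq:tail}
\end{equation}
If $\abs{E^m_l}\leq R$, normalize the factors of $\Psi_l^m$ by
$\int w_i\chi_i^2=1$. Multiplying \eqref{eq:ode} by $\chi_i$, integrating and
using \eqref{eq:barrier}, we obtain
\begin{equation*}
\int(\chi_i'^2+\phi_i'^2\chi_i^2)\leq C(R,\hbar)
\end{equation*}
uniformly in $m$ and $l$. Since $\phi_i'^2/w_i\to\infty$ at both ends, these
factors lie in a compact subset of the unit sphere of $L^2(I_i,w_i)$. The map
$(\chi_1,\dotsc,\chi_n)\mapsto\prod_i\chi_i\in L^2(\abs{D}\dd\lambda)$ is
continuous and does not vanish on the product of these spheres. So all
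$\Psi_l^m$ with $\abs{E_l^m}\leq R$ lie in one compact set. For each $m$ they are
orthonormal, hence their number is bounded uniformly in $m$.

Along a subsequence this number is constant, and the factors and eigenvalues
converge. The limit factors solve \eqref{eq:ode} on $I_i$ and are admissible by
Fatou's lemma. Thus the squared distance from $\varphi$ to the span of
admissible products is at most the right-hand side of \eqref{eq:tail}. Letting
$R\to\infty$, we see that this span is dense.

\emph{Approximation by test functions.} Before choosing $N_m$, fix smooth
functions $0\leq\eta_{i,m}\leq1$, equal to $1$ on $I_i^m$ and supported in
$I_i^{m+1}$. For an admissible product $\Psi$ let
$\Psi_m=\prod_i\eta_{i,m}\chi_i$. Then $\Psi_m\to\Psi$, and by \eqref{eq:L}
\begin{equation*}
(\hat H_r-E_r)\Psi_m=-\frac12\hbar^2\sum_i(S^{-1})_{ri}
(\eta_{i,m}''\chi_i+2\eta_{i,m}'\chi_i')\prod_{j\neq i}\eta_{j,m}\chi_j.
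\end{equation*}
For large $m$ we have $\chi_i\chi_i''\geq0$ on $J_i^m$. Integration by parts and
the Cauchy--Schwarz inequality then give
$\int\eta_{i,m}'^2\chi_i'^2\leq4\int\eta_{i,m}''^2\chi_i^2$. Therefore, with the
normalization $\int\chi_j^2=1$,
\begin{equation*}
\norm{(\hat H_r-E_r)\Psi_m}^2\leq\hbar^4C_m\sum_i\int_{J_i^m}\chi_i^2,
\end{equation*}
where $C_m$ depends only on $S$ and the cutoffs. Our last requirement is
$N_m^2\geq C_m$. The right-hand side is then at most
$\hbar^4\sum_i\int_{J_i^m}\phi_i'^2\chi_i^2$, which tends to zero.

So each admissible product is an eigenvector of the closure of every real linear
combination of the $\hat H_r$. These closures are symmetric, hence products with
different $E$ are orthogonal. A closed symmetric operator with an orthonormal
basis of eigenvectors is self-adjoint, and here the basis is common to all the
operators. We have proved the following.

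\begin{result}{B}
For every St\"ackel system \eqref{eq:sep} there is a diffeomorphism
$x\colon\mathcal{Q}\to\R^n$ such that, for all $\hbar>0$, the flat minimal
quantization
\begin{equation*}
\hat H_r=-\frac12\hbar^2\sum_{j,k}\frac{\partial}{\partial x^j}A_r^{jk}(x)
\frac{\partial}{\partial x^k}+V_r(x)\quad\text{in }L^2(\R^n,\dd x)
\end{equation*}
is separable and has the following properties. All real linear combinations of
the $\hat H_r$ are essentially self-adjoint on $C_c^\infty(\R^n)$, and their
closures commute strongly. There is an orthonormal basis of joint eigenfunctions
$\prod_i\psi_i(\lambda_i)$, with simple joint eigenvalues. The quantization can
be chosen to agree with any given separable one on any given compact subset of
$\mathcal{Q}$.
\end{result}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Benenti class on the whole flat space}
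\label{sec:5}
Consider the separation curve
\begin{equation}
H_1\lambda^{n-1}+H_2\lambda^{n-2}+\dotsb+H_n=\frac12f(\lambda)\mu^2+\sigma(\lambda),
\label{eq:ben}
\end{equation}
where $\sigma$ is a real polynomial and $f\neq0$ is a real polynomial of degree
$m\leq n$ with real roots. These are the flat Benenti systems of \cite{BDS} with
polynomial potentials. Define $d$ and $c$ by
\begin{equation*}
f(\lambda)\sigma(\lambda)=c\lambda^d+\text{lower terms},\quad c\neq0,
\end{equation*}
with $d=-\infty$ if $\sigma=0$. In the Vi\`ete coordinates $q$, given by
\begin{equation*}
u(\lambda)=\prod_i(\lambda-\lambda_i)=\lambda^n+q_1\lambda^{n-1}+\dotsb+q_n,
\end{equation*}
the Hamiltonians are polynomial. So the system lives on $T^*\R^n$, and some of
the $\lambda_i$ may form complex conjugate pairs.

The flat metrics of \cite{BDS} are
$\bar G^{ii}=\bar f(\lambda_i)/u'(\lambda_i)$, where
$\bar f=\prod_k(\lambda-\bar\beta_k)$ has at most $n$ real roots. Their volume
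forms are
\begin{equation}
\omega_{\bar g}=\prod_k\abs{u(\bar\beta_k)}^{-1/2}\dd q.
\label{eq:bdsvol}
\end{equation}
We call the choice $\bar f=1$ the \emph{basic flat quantization}. It acts in
$L^2(\R^n,\dd q)$ and has
$L_i=-\frac12\hbar^2\partial_if(\lambda_i)\partial_i+\sigma(\lambda_i)$. Put
$b_s(z)=z^{s-1}+q_1z^{s-2}+\dotsb+q_{s-1}$. Each $q_s$ is affine in $\lambda_i$,
with $\partial_iq_s=-b_s(\lambda_i)$. Hence
\begin{equation}
\hat H(z):=\sum_rz^{n-r}\hat H_r\equiv-\frac12\hbar^2\Big[f(z)\sum_{s,t}
b_s(z)b_t(z)\partial_{q_s}\partial_{q_t}-f'(z)\sum_sb_s(z)\partial_{q_s}\Big]
+\sigma(z)\mod u(z).
\label{eq:mod}
\end{equation}
This formula makes sense for any polynomial $f$ and rational $\sigma$, on the
set where $u$ does not vanish at the poles of $\sigma$. By Cauchy's formula for
the remainder, locally uniform convergence of $f$ and $\sigma$ on $\C$ implies
locally uniform convergence of the coefficients of $\hat H_r$.

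Let $\hat H_r$ be differential operators on
$\mathcal{D}=C_c^\infty(\Omega)\subset L^2(\Omega)$. We call them
\emph{extendable} if they are restrictions of strongly commuting self-adjoint
operators in some Hilbert space $\mathcal{K}\supset L^2(\Omega)$. This is a weak
requirement. Any expansion in joint generalized eigenfunctions with real
eigenvalues and a Parseval identity provides such an extension, namely
multiplication by $E_r$ in the space of expansion coefficients.

We shall need the following \emph{limit principle}. For each $l$ let
$B_1^l,\dotsc,B_n^l$ be strongly commuting self-adjoint operators in a space
$\mathcal{K}_l$. Let $\iota_l$ be a linear map from a subspace of $\mathcal{D}$
to their common domain. Suppose that for each $\varphi\in\mathcal{D}$ the vector
$\iota_l\varphi$ is defined for large $l$, and that
\begin{equation}
\norm{\iota_l\varphi}\to\norm{\varphi},\quad
\norm{B_r^l\iota_l\varphi-\iota_l\hat H_r\varphi}\to0.
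\label{eq:limit}
\end{equation}
Then the $\hat H_r$ are extendable.

To see this, form a Hilbert ultraproduct of the $\mathcal{K}_l$ along a free
ultrafilter. The maps $\iota_l$ induce an isometry $\iota$ on $\mathcal{D}$, and
the groups $e^{it\cdot B^l}$ induce a unitary representation $U(t)$ of $\R^n$.
By \eqref{eq:limit},
$\norm{(U(t)-1)\iota\varphi}\leq\norm{t\cdot\hat H\varphi}$. So $U$ is strongly
continuous on the closed span $\mathcal{K}$ of all vectors $U(t)\iota\varphi$.
Furthermore,
\begin{equation*}
\norm{s^{-1}(e^{isB_r^l}-1)\iota_l\varphi-i\iota_l\hat H_r\varphi}
\leq\norm{B_r^l\iota_l\varphi-\iota_l\hat H_r\varphi}
+\abs{s}\,\norm{B_r^l\iota_l\hat H_r\varphi},
\end{equation*}
and the right-hand side tends to $\abs{s}\,\norm{\hat H_r^2\varphi}$. Hence the
generators of $U$ on $\mathcal{K}$, which commute strongly by Stone's theorem,
extend the $\hat H_r$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
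\section{Benenti systems of high degree}
\label{sec:6}
Throughout this section we assume that
\begin{equation}
d\geq2n+5,\quad\text{or}\quad d=2n+4\ \text{ and }\ c<0.
\label{eq:high}
\end{equation}
We first find two \emph{distinct} points of phase space joined by finitely many
pieces of the commuting flows, with total time $0\in\R^n$. Such a path prevents
the local action of $\R^n$ from being globalized in the sense of Palais
\cite{Palais}.

\emph{The classical path.} Consider the level set $H_1=\dotsb=H_{n-1}=0$,
$H_n=E_n$. On it $y=f(\lambda)\mu$ satisfies $y^2=2f(E_n-\sigma)$. Choose $E_n$
so that this polynomial is positive on some interval, and choose distinct
nonzero points $a_3,\dotsc,a_n$ there. Let $\lambda_1$ vary in the lower
half-plane outside a large disc, let $\lambda_2=\bar\lambda_1$, and let
$\lambda_j$, $j\geq3$, vary in small disjoint intervals around $a_j$. Fix
branches of $y$, with $y_2=\bar y_1$. This defines a connected open piece
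$\mathcal{L}$ of the real level set.

By Hamilton's equations
$\partial\lambda_i/\partial t_r=(S^{-1})_{ri}y_i$. So the flows on $\mathcal{L}$
are translations in the local coordinates
\begin{equation*}
t_r=2\re\int_\infty^{\lambda_1}\frac{\lambda^{n-r}\dd\lambda}{y}
+\sum_{j\geq3}\int_{a_j}^{\lambda_j}\frac{\lambda^{n-r}\dd\lambda}{y}.
\end{equation*}
Any two points of $\mathcal{L}$ are therefore joined by finitely many pieces of
flows, and the total time is the difference of their values of $t$. It remains
to show that $t\colon\mathcal{L}\to\R^n$ is not injective.

Put $b=\frac12d-n$ and $\lambda_1=1/(\epsilon w)$, with $w$ in a compact subset
of the upper half-plane. Then
\begin{equation*}
\int_\infty^{\lambda_1}\frac{\lambda^{n-r}\dd\lambda}{y}
=\pm\frac{(\epsilon w)^{b+r-1}}{(b+r-1)\sqrt{-2c}}\,(1+O(\epsilon)).
\end{equation*}
The Jacobian of $(t_3,\dotsc,t_n)$ with respect to $(\lambda_3,\dotsc,\lambda_n)$
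is a nonzero multiple of a Vandermonde determinant. So the equations
$t_3=\dotsb=t_n=0$ have a solution $\lambda_j=a_j+O(\epsilon^{b+2})$, continuous
in $w$. For $n=2$ this step is void. On the resulting surface
$(\epsilon^{-b}t_1,\epsilon^{-b-1}t_2)$ converges uniformly as $\epsilon\to0$.
Up to nonzero constant factors in the two components, the limit is
\begin{equation*}
Z(w)=\begin{cases}(\re w^b,\re w^{b+1}),&c<0,\\
(\im w^b,\im w^{b+1}),&c>0.\end{cases}
\end{equation*}
The Jacobian of $Z$ is a nonzero multiple of $\abs{w}^{2b-2}\im w$, so $Z$ is a
local diffeomorphism.

Take the two rays $\arg w=\alpha$ with $(b+1)\alpha=\pi/2,\,5\pi/2$ if $c<0$,
and with $(b+1)\alpha=\pi,\,3\pi$ if $c>0$. By \eqref{eq:high} both lie in the
open upper half-plane. On both of them $Z=(\abs{w}^b\sin\alpha,0)$. So $Z$ takes
the value $(1,0)$ at two distinct points. By stability of the local degree, every
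continuous map uniformly close to $Z$ takes this value near each of the two
points. Hence $t$ is not injective, and the required path exists. It lies in the
region $q_n\neq0$.

\emph{The quantum obstruction.} Let
$\hat H_r(h)=\sum_{\abs{\gamma}\leq2}a_{r,\gamma}(q,h)(-ih\partial)^\gamma$ be
symmetric in $L^2(\dd q)$. Assume that near the projection of the path their
coefficients converge in $C^\infty$, as $h\to0$, to those of the classical
$H_r$. Suppose that for a sequence $h\to0$ they have strongly commuting
self-adjoint extensions $B_r$ in spaces $\mathcal{K}$.

For a smooth symbol $a$ with compact support near the path, let $\Op(a)$ be its
semiclassical Weyl quantization, multiplied on both sides by a fixed cutoff in
$q$ equal to $1$ near the projected path. Extend it by zero on
$\mathcal{K}\ominus L^2$. Both $\Op(a)$ and its adjoint map $\mathcal{K}$ into
$C_c^\infty$. Therefore the commutator of $\Op(a)$ with $t\cdot B$ equals its
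commutator with $t\cdot\hat H(h)$, whichever extension is chosen.

Let $a_s$, $0\leq s\leq1$, be the symbol $a$ transported by the flow of
$t\cdot H$ along one piece of the path. The symbol calculus and the
$L^2$-boundedness theorem \cite[Ch.~4]{Zworski} give
\begin{equation*}
\norm{\Op(\partial_sa_s)+ih^{-1}[t\cdot\hat H(h),\Op(a_s)]}\to0
\end{equation*}
uniformly in $s$. Integrating in $s$, as in the proof of Egorov's theorem, we get
\begin{equation*}
\norm{e^{-it\cdot B/h}\Op(a)e^{it\cdot B/h}-\Op(a_1)}\to0.
\end{equation*}
Take $a$ equal to $1$ at the initial point of the path and supported in a small
neighborhood of it which excludes the final point. Apply the last relation to
the successive pieces. The unitary operators commute and the times add up to
zero, so their product is the identity. Hence $\norm{\Op(\tilde a-a)}\to0$, where
$\tilde a$ is $a$ transported along the whole path. But $\tilde a-a=1$ at the
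final point, and testing on a coherent state centered there gives
$\liminf\norm{\Op(\tilde a-a)}\geq1$. This contradiction shows that the
$\hat H_r(h)$ are not extendable for any sufficiently small $h$.

With $h=\hbar$, and after conjugation by $\rho^{1/2}$, this applies to
\eqref{eq:min} for any smooth positive $\rho$, also with added terms
$\hbar^2W_r(q)$.

For the flat metrics \eqref{eq:bdsvol} we can keep $\hbar$ fixed. The dilation
$\lambda\mapsto\lambda/\epsilon$, $q_s\mapsto\epsilon^{-s}q_s$ preserves
extendability. Up to constant factors in the $\hat H_r$, it replaces the data
$f$, $\sigma$, $\bar\beta_k$, $\hbar$ by
\begin{equation*}
\epsilon^mf(\lambda/\epsilon),\quad\epsilon^{d-m}\sigma(\lambda/\epsilon),\quad
\epsilon\bar\beta_k,\quad h=\hbar\epsilon^{d/2-m+1}.
\end{equation*}
As $\epsilon\to0$ we have $h\to0$, and the density converges smoothly on
$q_n\neq0$. The two polynomials converge to their leading terms, which again
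satisfy \eqref{eq:high}. So the obstruction applies, and we have shown the
following.

\begin{result}{C}
Assume \eqref{eq:high}. For every $\hbar>0$ and every flat metric
\eqref{eq:bdsvol}, the minimal quantization of \eqref{eq:ben}, defined on test
functions supported where the density is smooth, is not extendable. In
particular it has no joint eigenfunction expansion with a Parseval identity. For
any smooth metric on $\R^n$ and any smooth real corrections $\hbar^2W_r(q)$,
with the metric and $W_r$ independent of $\hbar$, the same holds for all
sufficiently small $\hbar$.
\end{result}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Benenti systems of low degree}
\label{sec:7}
We obtain extensions as limits of extensions of Gaudin Hamiltonians. The first
subsection is a variant of the construction of \cite{EFK1,EFK2}, with Hecke
operators attached to pairs of conjugate points. We give the proof because we
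need extensions from the space of all smooth vectors.

\subsection{Extensions of Gaudin Hamiltonians}
Let $k\geq4$, let $\beta_1,\dotsc,\beta_k$ be distinct real numbers and let
$\nu_j\in\R$. The group $GL_2(\R)$ acts unitarily on the $j$-th variable of
$\mathcal{H}=L^2(\R^k)$ by
\begin{equation*}
(T_j(g^{-1})\Psi)(y_j)=\abs{g'(y_j)}^{1/2+i\nu_j}\Psi(gy_j),
\end{equation*}
where $y\mapsto gy$ is the M\"obius map. Scalar matrices act trivially. The
space $\mathcal{H}^\infty$ of smooth vectors consists of smooth functions on the
torus $(\R P^1)^k$, and it contains the Schwartz space.

For a complex $2\times2$ matrix $X$ put $X(z)=\sum_j\dd T_j(X)/(z-\beta_j)$, so
that $[X(z),Y(z)]=-[X,Y]'(z)$. The Gaudin operator
\begin{equation}
\hat G(z)=\tfrac14\sh(z)^2-\tfrac12\sh'(z)+\sff(z)\se(z)
=\tfrac14\sh(z)^2+\tfrac12\sh'(z)+\se(z)\sff(z)
\label{eq:gaudin}
\end{equation}
is the same for every standard triple $(\se,\sh,\sff)$ of $sl_2(\C)$. It has the
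form
\begin{equation*}
\hat G(z)=C_0(z)+\sum_j\frac{G_j}{z-\beta_j},\quad
C_0(z)=-\sum_j\frac{\frac14+\nu_j^2}{(z-\beta_j)^2},\quad\sum_jG_j=0,
\end{equation*}
where the $G_j$ are symmetric on $\mathcal{H}^\infty$. We claim that they have
strongly commuting self-adjoint extensions in $\mathcal{H}$.

For $\im z>0$ let $\mathcal{O}_z$ be the set of real matrices $M$ with
eigenvalues $z,\bar z$. We parametrize it by $\tau\in\C\setminus\R$, where
$(\tau,1)^T$ is the eigenvector for $z$. The quotient of the Lebesgue measure on
matrices by $\dd(\tr M)\,\dd(\det M)$ is
\begin{equation*}
\dd M=\frac{\dd M_{21}\dd M_{22}}{\abs{M_{21}}}=\frac{\im z}{(\im\tau)^2}\dd^2\tau.
\end{equation*}
It is invariant under conjugation and under $M\mapsto\tr M-M$. Define
\begin{equation*}
T(M)=\prod_jT_j(\beta_j-M),\quad Q_z=\int_{\mathcal{O}_z}T(M)\,\dd M.
\end{equation*}
Note that $T(\tr M-M)=T(M)^{-1}$.

\emph{Step 1: boundedness.} Put $g_j=\beta_j-M$, and consider the positive
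unitary operator
\begin{equation*}
(T_0(M)F)(y_1,y_2)=\abs{g_1'(y_1)g_2'(y_2)}^{1/2}F(g_1y_1,g_2y_2)
\end{equation*}
on $L^2(\R^2)$. Taking norms in the variables $y_3,\dotsc,y_k$ shows that
$T_0(M)$ dominates $T(M)^{-1}$. We apply Schur's test with the weight
$w=\abs{y_1-y_2}^{-1/2}$.

The function $C(z)=w^{-1}\int T_0(M)w\,\dd M$ is invariant under simultaneous
affine maps of $y_1,y_2$. So it depends only on $z$, and we may evaluate it at
$(y_1,y_2)=(0,1)$. Put $\delta=\beta_2-\beta_1$, $\kappa_j=\abs{\beta_j-z}^2$,
$p_1=\beta_1-M_{22}$ and $p_2=\beta_2-M_{21}-M_{22}$. At that point
\begin{equation*}
g_j'=\frac{\kappa_j}{p_j^2},\quad M_{21}=\delta+p_1-p_2,\quad
g_1y_1-g_2y_2=\frac{\delta+\kappa_1/p_1-\kappa_2/p_2}{M_{21}},
\end{equation*}
and therefore
\begin{equation*}
C(z)=\sqrt{\kappa_1\kappa_2}\iint\abs{\delta+p_1-p_2}^{-1/2}
\Big\lvert\delta+\frac{\kappa_1}{p_1}-\frac{\kappa_2}{p_2}\Big\rvert^{-1/2}
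\frac{\dd p_1\dd p_2}{\abs{p_1p_2}}.
\end{equation*}
For distinct nonzero real $a,a'$ we have
\begin{equation*}
\int_\R\abs{p(p-a)(p-a')}^{-1/2}\dd p\leq\text{const}\,\abs{aa'(a-a')}^{-1/6}.
\end{equation*}
Indeed, both sides scale in the same way, and the left one diverges only
logarithmically when two roots merge. Applying this to the integral over $p_2$
gives
\begin{equation*}
C(z)\leq\text{const}\,\kappa_1^{1/2}\kappa_2^{1/3}\int_\R\abs{p}^{-2/3}
\abs{W(p)(W(p)-\kappa_2p)}^{-1/6}\dd p,\quad W(p)=(p+\delta)(\delta p+\kappa_1).
\end{equation*}
The quartic has leading coefficient $\delta^2$ and constant term
$\delta^2\kappa_1^2$. For $z$ in a compact subset of
$\C\setminus\{\beta_1,\beta_2\}$ its roots stay in a compact subset of
$\C\setminus\{0\}$. The integrand is thus $O(\abs{p}^{-2/3})$ at zero and
$O(\abs{p}^{-4/3})$ at infinity, and H\"older's inequality controls the four
roots. So $C(z)$ is bounded on such sets, up to the real axis. Schur's test gives
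\begin{equation}
\int_{\mathcal{O}_z}\abs{\langle T(M)\Psi,\Psi'\rangle}\,\dd M
\leq C(z)\norm{\Psi}\norm{\Psi'},
\label{eq:schur}
\end{equation}
and $Q_z$ is bounded and self-adjoint. By the same domination, the double
integral for a matrix element of $Q_zQ_{z'}$ converges absolutely.

\emph{Step 2: commutativity.} We use the refactorization of matrix polynomials
known from the theory of Yang--Baxter maps \cite{Veselov}. Let $z\neq z'$,
$M\in\mathcal{O}_z$ and $M'\in\mathcal{O}_{z'}$. For almost all such pairs the
kernel of $(z-M)(z-M')$ is a non-real line. Let $N\in\mathcal{O}_z$ have this
line as its eigenline for $z$. The remainder of the right division of
$(\lambda-M)(\lambda-M')$ by $\lambda-N$ annihilates the line and its conjugate,
so it vanishes. Hence
\begin{equation*}
(\lambda-M)(\lambda-M')=(\lambda-N')(\lambda-N),\quad N'\in\mathcal{O}_{z'},
\end{equation*}
and $T(M)T(M')=T(N')T(N)$. The same construction inverts the map
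$(M,M')\mapsto(N',N)$.

The Jacobian of $(M,M')\mapsto(M+M',MM')$ is, up to sign, the determinant of
$X\mapsto XM'-MX$. This equals $\abs{z-z'}^2\abs{z-\bar z'}^2$, which is
symmetric in $z,z'$. So the refactorization preserves the Lebesgue measure on
pairs of matrices. As it exchanges their traces and determinants, it also
preserves $\dd M\,\dd M'$. Thus $Q_zQ_{z'}=Q_{z'}Q_z$.

\emph{Step 3: the differential equation.} Put $\alpha=(\tau-\bar\tau)^{-1}$ and
use the triple
\begin{equation*}
\se=\begin{pmatrix}\bar\tau&-\bar\tau^2\\1&-\bar\tau\end{pmatrix},\quad
\sh=\begin{pmatrix}-1&2\bar\tau\\0&1\end{pmatrix},\quad
\sff=\begin{pmatrix}0&1\\0&0\end{pmatrix},
\end{equation*}
which is annihilated by the Wirtinger derivative $\partial_\tau$. We have
$M=\bar z+(z-\bar z)\Pi$ with the projection $\Pi=\alpha\se+\frac12(1-\sh)$. Since
$\Pi M=z\Pi$ and $\se M=z\se$, the operator $T=T(M)$ satisfies
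\begin{equation*}
\partial_zT=\big(\alpha\se(z)-\tfrac12\sh(z)\big)T,\quad
\partial_\tau T=-(z-\bar z)\alpha^2\se(z)T.
\end{equation*}
Let $\Phi=(z-\bar z)\alpha^2T$, so that $Q_z=2i\int\Phi\,\dd^2\tau$. The last two
formulas give
\begin{equation*}
\se(z)\Phi=-\partial_\tau T,\quad
\partial_z\Phi=-\tfrac12\sh(z)\Phi-\partial_\tau(\alpha T).
\end{equation*}
Differentiating once more and using the first form of \eqref{eq:gaudin}, we
obtain
\begin{equation*}
(\partial_z^2-\hat G(z))\Phi=\partial_\tau Y,\quad
Y=\big(\sff(z)+\alpha\sh(z)-\alpha^2\se(z)\big)T.
\end{equation*}

To integrate this identity, put $\ell=(1+\abs{\tau}^2)/\abs{\im\tau}$. Locally
uniformly in $z$, each $\norm{g_j}$ is comparable with $\ell$. Smooth vectors
are bounded on the torus, and for $\det g=1$
\begin{equation*}
\int_0^{2\pi}\abs{g(\cos s,\sin s)^T}^{-1}\dd s
\leq\text{const}\,\norm{g}^{-1}\ln(2+\norm{g}).
\end{equation*}
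As $k\geq4$, matrix elements of $T$ between smooth vectors are $O(\ell^{-7/2})$.
The entries of $\Pi$ and $\alpha\sh$ are $O(\ell)$, and those of $\alpha^2\se$
are $O(\ell^2)$. So matrix elements of $Y$ are $O(\ell^{-3/2})$, and the boundary
terms at $\im\tau=0$ and at infinity vanish. Matrix elements of $\Phi$ and of its
derivatives in $z,\bar z$ up to order two are
$O((\im\tau)^{-2}\ell^{-3/2})$, which is integrable. Hence, with the scalar
product linear in the first argument,
\begin{equation}
(\partial_z^2-C_0(z))\langle Q_z\Psi,\Psi'\rangle
=\sum_j\frac{\langle Q_z\Psi,G_j\Psi'\rangle}{z-\beta_j},\quad
\Psi,\Psi'\in\mathcal{H}^\infty.
\label{eq:oper}
\end{equation}

\emph{Step 4: the $Q_z$ have no common kernel.} The argument is modeled on
Harish-Chandra's limit formula for orbital integrals. Let $z=x+i\eta$, where $x$
is real and different from all $\beta_j$. The two sheets of $\mathcal{O}_z$ are
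\begin{equation*}
M_\pm=x+\begin{pmatrix}v_1&v_2\mp v_0\\v_2\pm v_0&-v_1\end{pmatrix},\quad
v_0=\sqrt{v_1^2+v_2^2+\eta^2},\quad\dd M=\frac{\dd v_1\dd v_2}{v_0}.
\end{equation*}
Let $\Psi\in\mathcal{H}^\infty$ and $\Psi'\in\mathcal{H}$. The entries of
$(\beta_j-M)^{-1}$ are $O(1+v_0)$. So $\partial_{v_0}T(M_\pm)\Psi$ is a finite
sum of vectors $T(M_\pm)\Psi_a$, with fixed $\Psi_a$ and coefficients
$O(1+v_0)$. By \eqref{eq:schur} and Fubini's theorem, for almost all $\eta$,
\begin{equation*}
\partial_\eta\langle Q_z\Psi,\Psi'\rangle=\sum_\pm\int\Big[
-\frac{\eta}{v_0^3}\langle T(M_\pm)\Psi,\Psi'\rangle
+\frac{\eta}{v_0^2}\langle\partial_{v_0}T(M_\pm)\Psi,\Psi'\rangle\Big]
\dd v_1\dd v_2.
\end{equation*}
Let $\eta\to0$. The measure $\eta v_0^{-3}\dd v_1\dd v_2$ has mass $2\pi$ and
concentrates at $M=x$, where $T=1$. In the second term the region $v_0\leq1$
contributes $O(\eta\abs{\ln\eta})$, and the region $v_0\geq1$ contributes
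$O(\eta)$ by \eqref{eq:schur}. So the right-hand side tends to
$-4\pi\langle\Psi,\Psi'\rangle$. If $Q_z\Psi'=0$ for all $z$, it follows that
$\Psi'=0$.

\emph{Step 5: diagonalization.} By Steps 1 and 2 we can identify $\mathcal{H}$
with a space $L^2(X)$ on which $Q_z$ is multiplication by a jointly measurable
function $Q(z,\omega)$, with $\abs{Q(z,\omega)}\leq C(z)$. By Step 4 and the weak
continuity of $Q_z$, the function $Q(\cdot,\omega)$ is nonzero on a set of
positive measure for almost all $\omega\in X$. Integrate \eqref{eq:oper} against
a countable dense set of test functions of $z$, and use the density of the
vectors $\Psi$. For each $\Psi'\in\mathcal{H}^\infty$ and almost all $\omega$ we
get
\begin{equation*}
\overline{\Psi'(\omega)}\,(\partial_z^2-C_0(z))Q(z,\omega)
=Q(z,\omega)\sum_j\frac{\overline{(G_j\Psi')(\omega)}}{z-\beta_j}
\end{equation*}
as distributions in $z$. Write this for two vectors $\Psi',\Psi''$ and eliminate
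the left-hand side. A rational function which vanishes on a set of positive
measure is zero, so $\Psi''G_j\Psi'=\Psi'G_j\Psi''$ almost everywhere.

The supports of a countable dense set of smooth vectors cover $X$ up to a null
set. Hence there are measurable functions $e_j$ with $G_j\Psi=e_j\Psi$ for all
$\Psi\in\mathcal{H}^\infty$. They are real, because $G_j$ is symmetric on a dense
subspace. The maximal multiplication operators by the $e_j$ are the claimed
extensions.

\subsection{Passage to the Benenti class}
\emph{Separation of variables.} We follow Sklyanin \cite{Sklyanin}. Pass to the
Fourier variables $\xi_j$ dual to $y_j$, and remove from the functions the factor
$\prod_j\abs{\xi_j}^{i\nu_j}$. The usual triple then acts on the $j$-th variable
by
\begin{equation*}
\se_j=i\xi_j,\quad\sh_j=2\xi_j\partial_{\xi_j}+1,\quad
\sff_j=i(\partial_{\xi_j}\xi_j\partial_{\xi_j}+\nu_j^2/\xi_j).
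\end{equation*}
Put $N=k-1$ and $P(z)=\prod_j(z-\beta_j)$. On the half-space
$\varrho=\sum_j\xi_j>0$ write
\begin{equation*}
\sum_j\frac{\xi_j}{z-\beta_j}=\varrho\,\frac{U(z)}{P(z)},\quad
U(z)=\prod_{i=1}^N(z-\lambda_i).
\end{equation*}
The coefficients $\tilde q$ of $U$ and $\varrho$ are coordinates there, and
$\dd\xi=\text{const}\,\varrho^N\dd\varrho\,\dd\tilde q$.

We have $\partial_i=\sum_j(\lambda_i-\beta_j)^{-1}\xi_j\partial_{\xi_j}$.
Substitute $z=\lambda_i$ in the second form of \eqref{eq:gaudin}, with all
functions of $z$ placed to the left of the operators. The term $\se(z)\sff(z)$
vanishes, and the rest becomes
$(\partial_i+P'(\lambda_i)/2P(\lambda_i))^2$. Now use the identity
$P'^2/P-P''=P\sum_j(\lambda-\beta_j)^{-2}$. It shows that
$-P(z)\sum_jG_j/(z-\beta_j)$, a polynomial in $z$ of degree less than $N$, takes
at $z=\lambda_i$ the value
\begin{equation*}
-\partial_iP(\lambda_i)\partial_i-\frac14P''(\lambda_i)
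-P(\lambda_i)\sum_j\frac{\nu_j^2}{(\lambda_i-\beta_j)^2}.
\end{equation*}
Adding a polynomial of degree less than $N$ to the potential only shifts the
Benenti operators by constants. So, up to such shifts, the Benenti operators in
$N$ variables built from
\begin{equation}
L=-\partial P\partial-\sum_j\frac{\nu_j^2P'(\beta_j)}{\lambda-\beta_j}
\label{eq:tame}
\end{equation}
are real linear combinations of the $G_j$. This is an identity between
operators with rational coefficients, so it also holds where the $\lambda_i$ are
complex or coincide.

Let $\varphi(\tilde q)$ be a test function supported where $U(\beta_j)\neq0$ for
all $j$ with $\nu_j\neq0$. Multiply it by a fixed normalized test function of
$\varrho$ and by $\prod_j\abs{\xi_j}^{i\nu_j}$. The product lies in
$C_c^\infty(\R^k)$, so it is the Fourier transform of a smooth vector. This
embedding is isometric and intertwines the operators. Hence the system
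\eqref{eq:tame} is extendable on such test functions.

\emph{Choice of parameters.} Return to the basic flat quantization of
\eqref{eq:ben}, and assume that
\begin{equation}
d\leq2n+1,\quad\text{or}\quad d=2n+2\ \text{ and }\ c<0.
\label{eq:low}
\end{equation}
Multiplying by $2/\hbar^2$ and absorbing this factor in $\sigma$, we have
$L=-\partial f\partial+\sigma$. By the limit principle we may perturb the roots
of $f$ and add to $\sigma$ a small multiple of $\lambda^{2n+2-m}$. So it is
enough to treat the case where $f$ has simple roots $\beta_1,\dotsc,\beta_m$,
$d=2n+2$ and $c<0$.

Take $k=n+2$, and put $\beta_j=jR$ for $m<j\leq k$, with $R$ large. Define
\begin{equation*}
\tilde f=f\prod_{j>m}(1-\lambda/\beta_j)=\kappa P,\quad
\tilde\sigma=\frac{f\sigma}{\tilde f},\quad
\nu_j^2=-\frac{f(\beta_j)\sigma(\beta_j)}{\tilde f'(\beta_j)^2}.
\end{equation*}
The constant $\kappa$ tends to zero as $R\to\infty$. We have $\nu_j=0$ for
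$j\leq m$, and the other $\nu_j$ are real for large $R$ because $c<0$. The
residue of $\tilde\sigma$ at $\beta_j$ is $-\kappa\nu_j^2P'(\beta_j)$, and its
polynomial part has degree $n=N-1$. Thus
$\tilde L=-\partial\tilde f\partial+\tilde\sigma$ differs from $\kappa$ times
\eqref{eq:tame} by a polynomial of degree less than $N$. So the Benenti operators
$\hat H^{(n+1)}_r$ built from $\tilde L$ in $n+1$ variables are extendable.

\emph{Removal of one variable.} Write $U(z)=(z-\Lambda)u(z)$. For $q$ in a
bounded set and large $\Lambda$, the pair $(q,\Lambda)$ is a coordinate system,
and $\dd\tilde q=u(\Lambda)\,\dd q\,\dd\Lambda$. Let $\hat H_r^{(n)}$ be built
from $\tilde L$ in $n$ variables. Newton's interpolation formula gives
\begin{equation}
\hat H^{(n+1)}_{r+1}=\hat H^{(n)}_r+q_r\hat H_1^{(n+1)},\quad
\hat H_1^{(n+1)}=\frac{1}{u(\Lambda)}\Big(\tilde L_\Lambda
-\sum_{s=1}^n\Lambda^{n-s}\hat H_s^{(n)}\Big).
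\label{eq:newton}
\end{equation}
The leading part of $\Lambda^{-n}\tilde L_\Lambda$ at infinity is
$-\kappa\Lambda^{-n}\partial\Lambda^{n+2}\partial+c/\kappa$. It annihilates
$\Lambda^{-(n+1)/2+i\nu}$ when
\begin{equation*}
\nu^2=-c/\kappa^2-\tfrac14(n+1)^2,
\end{equation*}
and this $\nu$ is real for large $R$. Take a real $\chi\in C_c^\infty(1,2)$ with
$\int\chi^2=1$. For a test function $\varphi$ supported where $u(\beta_j)\neq0$,
$j>m$, put
\begin{equation*}
\iota_l\varphi=\varphi(q)\,l^{-1/2}\Lambda^{-(n+1)/2+i\nu}\chi(l^{-1}\ln\Lambda).
\end{equation*}
Then $\norm{\iota_l\varphi}\to\norm{\varphi}$. In
$\hat H_1^{(n+1)}\iota_l\varphi$ each term that remains contains either a
derivative of $\chi$, with a factor $l^{-1}$, or a factor $O(\Lambda^{-1})$, where
$\Lambda\geq e^l$. So $\norm{\hat H_1^{(n+1)}\iota_l\varphi}\to0$. By
\eqref{eq:newton}, condition \eqref{eq:limit} holds with $B_r^l$ equal to the
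extension of $\hat H_{r+1}^{(n+1)}$. Hence the $\hat H_r^{(n)}$ are extendable.

Finally, let $R\to\infty$. Then $\tilde f\to f$ and $\tilde\sigma\to\sigma$
locally uniformly on $\C$, and the support of any $\varphi\in C_c^\infty(\R^n)$
eventually avoids the hyperplanes $u(\beta_j)=0$, $j>m$. By \eqref{eq:mod} the
limit principle applies once more. This completes the proof of our last result.

\begin{result}{D}
Assume \eqref{eq:low}. For every $\hbar>0$, the operators of the basic flat
quantization of \eqref{eq:ben}, defined on $C_c^\infty(\R^n)$, have strongly
commuting self-adjoint extensions in a Hilbert space containing
$L^2(\R^n,\dd q)$.
\end{result}

For even $d$ and $c<0$, Results C and D say that the basic flat quantization is
extendable if and only if $d\leq2n+2$. They leave undecided the case $d=2n+3$ and
the cases $d=2n+2$ and $d=2n+4$ with $c>0$. We do not claim that the extensions
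in Result D are unique, or that they act in $L^2(\R^n,\dd q)$ itself.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples}
\label{sec:8}
Our first example is the non-Benenti separation curve
\begin{equation*}
H_1\lambda^3+H_2\lambda+H_3=\frac12\lambda\mu^2+\lambda^4
\end{equation*}
from \cite{BDS}, where its natural and flat quantizations were both found to be
non-separable. Take three disjoint intervals of the positive half-line, so that
$D\neq0$, and put $\theta_i=\lambda_i^{-1/2}$. Up to additive constants, the
coordinates \eqref{eq:abel} are
\begin{equation*}
x^1=\frac27\sum_i\lambda_i^{7/2},\quad x^2=\frac23\sum_i\lambda_i^{3/2},\quad
x^3=2\sum_i\lambda_i^{1/2}.
\end{equation*}
The minimal quantization in the metric $\sum_r(\dd x^r)^2$ separates into three
copies of
\begin{equation*}
(E_1\lambda^3+E_2\lambda+E_3)\psi
=-\frac12\hbar^2\Big(\lambda\psi''+\frac12\psi'\Big)+\lambda^4\psi.
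\end{equation*}
In \cite{BDS} this equation was obtained from a non-Hermitian deformation. Here
it comes from symmetric operators of a flat minimal quantization. By Result B, a
change of the $\theta_i$ near the ends of the intervals makes the operators
essentially self-adjoint and strongly commuting.

For the second example take $n=2$ and $f=1$ in \eqref{eq:ben}. In the flat
coordinates $x_1=q_1$, $x_2=q_2-\frac14q_1^2$, the basic flat quantization is
\begin{align*}
\hat H_1&=-\hbar^2\partial_{x_1}\partial_{x_2}+V_1,\\
\hat H_2&=-\frac12\hbar^2\Big(\partial_{x_1}^2+x_1\partial_{x_1}\partial_{x_2}
-x_2\partial_{x_2}^2-\frac12\partial_{x_2}\Big)+V_2,
\end{align*}
where $V_1\lambda+V_2$ is the remainder of $\sigma(\lambda)$ modulo
$\lambda^2+x_1\lambda+x_2+\frac14x_1^2$. For every polynomial $\sigma$ these
operators have polynomial coefficients, are symmetric, commute on
$C_c^\infty(\R^2)$ and are separable. They are extendable for
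$\sigma=\pm\lambda^d$ with $d\leq5$ and for $\sigma=-\lambda^6$. For
$\sigma=-\lambda^8$ and for $\sigma=\pm\lambda^d$ with $d\geq9$ they have no
strongly commuting self-adjoint extensions, whatever the value of $\hbar>0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
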